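# Entropy decay for the discrete porous-medium equation without the Bakry–Émery method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jüngel and Schuchnigg proved exponential entropy decay for a fully discrete porous-medium equation, using a discrete Bakry–Émery method and a nonlinear summation-by-parts inequality. We give a one-page proof that uses neither. It combines the monotonicity of the mass, the discrete Poincaré inequality and two elementary inequalities between real numbers. It gives decay for all exponents $\alpha>1$, $\beta\ge1$, and recovers the original rate on an explicit open region. On a wedge containing the original half-line $\alpha-\beta=1$, $\beta\ge1$, it gives the optimal constant.

## 1. Introduction

### 1.1 Setting

Let $N\ge2$, $h=1/N$ and $\tau>0$. For real functions on $\mathbb Z/N\mathbb Z$ write

$$
\langle f\rangle=h\sum_i f(i),\qquad \Delta f(i)=\frac{f(i+1)-2f(i)+f(i-1)}{h^2},
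$$

$$
\mathcal E(f,g)=-\langle f\,\Delta g\rangle=\frac1h\sum_i\big(f(i+1)-f(i)\big)\big(g(i+1)-g(i)\big).
$$

The Fourier basis diagonalizes $-\Delta$, with eigenvalues $4h^{-2}\sin^2(\pi jh)$ for $0\le j<N$. This gives the classical Poincaré inequality

$$
\mathcal E(f,f)\ge\mu\,\big\langle (f-\langle f\rangle)^2\big\rangle,\qquad \mu=4h^{-2}\sin^2(\pi h). \tag{1}
$$

In the notation of [JS], $\mu=1/C_p$.

Let $\alpha>1$ and $\beta\ge1$. The scheme of [JS] for $\partial_tu=(u^\beta)_{xx}$ is

$$
u_k^\alpha-u_{k-1}^\alpha=\alpha\tau\,u_k^{\alpha-1}\,\Delta(u_k^\beta),\qquad k\ge1. \tag{2}
$$

Here $u_k\ge0$ is the grid function at time step $k$, and superscripts are pointwise powers. The unknown $v_i^k$ of [JS] is $u_k(i)^\alpha$. The scheme does not conserve the mass $\langle u_k\rangle$, so the entropy is taken relative to the limiting mass:

$$
H_k=\frac{\langle u_k^\alpha\rangle-U^\alpha}{\alpha-1},\qquad U=\lim_{k\to\infty}\langle u_k\rangle .
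$$

The existence of this limit is part of what must be proved.

### 1.2 Previous results

**Theorem** (Jüngel–Schuchnigg [JS, Theorem 1]). *Let $0<\varepsilon<1$. There is a region $S\subset(0,\infty)^2$, containing the line $\alpha-\beta=1$, with the following property. Let $(\alpha,\beta)\in S$ with $\alpha>1$, $\beta\ge1$, and let $(u_k)$ be a nonnegative solution of (2) with $m=\inf_{k\ge1}\min_i u_k(i)>0$. Then the mass is nondecreasing, converges to some $U>0$, and*

$$
H_k\le e^{-\eta\lambda k\tau}H_0=(1+\tau\lambda)^{-k}H_0, \tag{3}
$$

*where*

$$
\lambda=\frac{8\varepsilon(\alpha-1)\beta^2}{(\alpha+\beta-1)^2}\,\mu\, m^{\beta-1},\qquad \eta=\frac{\log(1+\tau\lambda)}{\tau\lambda}.
$$

We have made three points of the printed statement precise, each as in the original proof.

- The printed formula for $\eta$ has $k$ in place of $\lambda$. This is a misprint: the formula above is that of [JS, Proposition 5], from which the theorem is deduced. The printed version is false (§3.2).
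- The printed minimum has no time index. The original proof needs one lower bound valid at all steps $k\ge1$, and $m$ is the largest such bound.
- The printed statement says only "nonnegative solution", but its proof divides by a power of $u_k$ for $k\ge1$. Without positivity the statement is false. Requiring it excludes no nonzero initial datum (§3.1).

The proof in [JS] has five parts:

1. an abstract discrete Bakry–Émery principle;
2. a two-sided comparison of the entropy production with a Fisher information;
3. a second-order Taylor expansion of the Fisher information in the time step, with a discriminant computation for the remainder;
4. a nonlinear summation-by-parts inequality;
5. a compactness argument to identify the limit.

The inequality in part 4 is immediate when $\alpha-\beta=1$. Off this line, [JS] supports it by a local expansion and by numerical computations. The resulting regions are plotted for $\varepsilon=1/4$ and $\varepsilon=1/100$, and lie in the strip $-1<\alpha-\beta<2$. I know of no other proof of the theorem.

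The closest related work bounds the entropy directly by its production. Carrillo, Dolbeault, Gentil and Jüngel [CDGJ] did this for the continuous equation on the circle. Chainais-Hillairet, Jüngel and Schuchnigg [CJS] did it for the continuous equation and a mass-conserving finite-volume scheme. They used generalized Beckner inequalities, derived by interpolation and logarithmic Sobolev inequalities.

The constants of [CJS] do not give (3). On the line $\alpha-\beta=1$, $\beta>1$, the exponential rate in [CJS, §2.2] is $(1-1/\beta)\,\mu\langle u_0\rangle^{\beta-1}$, with $\mu$ the relevant spectral gap. Estimate (3) requires $2\varepsilon\beta\mu m^{\beta-1}$ for every $\varepsilon<1$.

### 1.3 What is new

Put

$$
p=\frac{\alpha+\beta-1}{2},\qquad q=\min\{p,\ 2p-1,\ \beta\}>0 .
$$

**Theorem 1.** *Let $\alpha>1$ and $\beta\ge1$. Let $(u_k)$ be a nonnegative solution of (2) with $m:=\min u_1>0$, which is automatic if $u_0>0$. Then $\min u_k$ and $\langle u_k\rangle$ are nondecreasing in $k$, the mass converges to some $U\in(0,\infty)$, and*

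$$
0\le H_k\le(1+\tau\Lambda)^{-k}H_0,\qquad \Lambda=\frac qp\cdot2\beta\mu\, m^{\beta-1}. \tag{4}
$$

Since $\min u_k$ is nondecreasing, the two definitions of $m$ agree, and $m\ge\min u_0$.

**Corollary 2.** *The Jüngel–Schuchnigg theorem holds with the open convex region*

$$
S_\varepsilon=\big\{(\alpha,\beta):\ \alpha>1,\ \beta>0,\ \ \alpha+\beta-1>2\varepsilon\max\{\alpha-1,\beta\}\big\}.
$$

*For $\varepsilon\le1/2$, this region contains every pair $\alpha>1$, $\beta\ge1$. In addition, on the wedge $|\alpha-2|\le\beta-1$ we have $\Lambda=2\beta\mu m^{\beta-1}$, and (3) holds there for every $\varepsilon\le1$.*

In particular, (3) is now proved at all points with $\alpha>1$, $\beta\ge1$ of both regions plotted in [JS]. The constant on the wedge is optimal (§3.2). For $\varepsilon>1/2$, [JS] specifies no region beyond the line, and we do not claim that ours is the largest possible.

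We follow the direct strategy of [CDGJ, CJS]. Two observations make it short and give the required constant.

- **The mass defect has the favourable sign.** Since $\langle u_k\rangle\le U$, it suffices to bound the entropy relative to the *current* mass. This is an estimate at a single time step.
- **That estimate reduces to an inequality between two numbers.** One expands the entropy about the constant $\langle u_k^p\rangle^{1/p}$ selected by the Poincaré inequality, instead of about the mass.

## 2. The proof

The freedom to expand an entropy about any constant is familiar from Holley and Stroock [HS]. Inequality (5) below is the reverse Young inequality of Kittaneh and Manasrah [KM]; see also [A]. Inequality (7) is the standard Stroock–Varopoulos inequality, also used in [CJS, JS]. We prove both where they occur.

**Lemma 3.** *For real numbers $x,c\ge m>0$,*

$$
(x^p-c^p)^2\ge 2pq\,m^{\beta-1}D(x,c),\qquad\text{where}\quad D(x,c)=\frac{x^\alpha-c^\alpha-\alpha c^{\alpha-1}(x-c)}{\alpha(\alpha-1)} .
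$$

*Proof.* Let $b$ be the point of $[1,\beta]$ closest to $p$, and let $a=2p-b$. Thus $(a,b)$ is $(2p-1,1)$, $(p,p)$ or $(\alpha-1,\beta)$, according as $p\le1$, $1\le p\le\beta$ or $p\ge\beta$. In each case $\min\{a,b\}=q$.

For $r,s\ge m$ we have $m^{\beta-1}\le r^{b-1}s^{\beta-b}$. Hence

$$
m^{\beta-1}D(x,c)=\int_c^x\!\!\int_c^r m^{\beta-1}s^{\alpha-2}\,ds\,dr
\le\int_c^x\!\!\int_c^r r^{b-1}s^{a-1}\,ds\,dr
=\frac{a\,c^{2p}+b\,x^{2p}-2p\,c^ax^b}{2p\,ab}.
$$

This also holds for $x<c$, because both integrations then reverse orientation. Since $ab=q\max\{a,b\}$, it remains to show that

$$
a\,c^{2p}+b\,x^{2p}-2p\,c^ax^b\le\max\{a,b\}\,(x^p-c^p)^2. \tag{5}
$$

By the symmetry $(a,c)\leftrightarrow(b,x)$ of (5), we may assume $a\ge b$. Then (5) rearranges to

$$
c^px^p\le\frac{a-b}{2a}\,x^{2p}+\frac{a+b}{2a}\,c^ax^b,
$$

which is the weighted arithmetic–geometric mean inequality. ∎

On the line $\alpha-\beta=1$ we have $a=b=p$. There (5) is an identity, and the comparison of integrals is the whole proof of the lemma.

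**Proof of Theorem 1.**

*Step 1: monotonicity.* At a point where $u_k$ is minimal, $\Delta(u_k^\beta)\ge0$, so (2) gives $u_k\ge u_{k-1}$ at that point. Thus $\min u_k\ge\min u_{k-1}$. In particular $u_k\ge m>0$ for all $k\ge1$.

By convexity and (2),

$$
\alpha u_k^{\alpha-1}(u_k-u_{k-1})\ge u_k^\alpha-u_{k-1}^\alpha=\alpha\tau\,u_k^{\alpha-1}\Delta(u_k^\beta).
$$

Dividing by $\alpha u_k^{\alpha-1}$ and averaging gives $\langle u_k\rangle\ge\langle u_{k-1}\rangle$. Averaging (2) itself gives

$$
\langle u_{k-1}^\alpha\rangle-\langle u_k^\alpha\rangle=\alpha\tau\,\mathcal E(u_k^{\alpha-1},u_k^\beta)\ge0. \tag{6}
$$

By Jensen's inequality and (6), $\langle u_l\rangle^\alpha\le\langle u_l^\alpha\rangle\le\langle u_k^\alpha\rangle$ for $l\ge k$. So the mass increases to a finite limit $U\ge m$, and $H_k\ge0$.

*Step 2: decay.* Since $2(p-1)=(\alpha-2)+(\beta-1)$, the Cauchy–Schwarz inequality gives, for $x,y>0$,

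$$
\Big(\frac{x^p-y^p}{p}\Big)^2=\Big(\int_y^xs^{p-1}\,ds\Big)^2\le\frac{x^{\alpha-1}-y^{\alpha-1}}{\alpha-1}\cdot\frac{x^\beta-y^\beta}{\beta}. \tag{7}
$$

Fix $k\ge1$, and write $u=u_k$ and $c=\langle u^p\rangle^{1/p}\ge m$. Then

$$
\begin{aligned}
\frac{H_{k-1}-H_k}{\tau}
&=\frac{\alpha}{\alpha-1}\,\mathcal E(u^{\alpha-1},u^\beta) &&\text{by (6)}\\
&\ge\frac{\alpha\beta}{p^2}\,\mathcal E(u^p,u^p) &&\text{by (7)}\\
&\ge\frac{\alpha\beta\mu}{p^2}\,\big\langle(u^p-c^p)^2\big\rangle &&\text{by (1)}\\
&\ge\frac{\Lambda}{\alpha-1}\Big(\langle u^\alpha\rangle-c^\alpha-\alpha c^{\alpha-1}\big(\langle u\rangle-c\big)\Big) &&\text{by Lemma 3}\\
&\ge\Lambda H_k .
\end{aligned}
$$

The last line holds because $c^\alpha+\alpha c^{\alpha-1}(\langle u\rangle-c)\le\langle u\rangle^\alpha\le U^\alpha$, by convexity and Step 1. Thus $(1+\tau\Lambda)H_k\le H_{k-1}$, and (4) follows. ∎

**Proof of Corollary 2.** The number $p$ is the mean of $\alpha-1$ and $\beta$, and $2p-1\ge\alpha-1$. Hence $q\ge\min\{\alpha-1,\beta\}$, and

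$$
\frac\Lambda\lambda=\frac{pq}{\varepsilon(\alpha-1)\beta}\ge\frac{p}{\varepsilon\max\{\alpha-1,\beta\}}.
$$

The right side exceeds $1$ on $S_\varepsilon$, so (4) implies (3). The inequality defining $S_\varepsilon$ holds whenever $\alpha-1=\beta$, and it holds for all $\alpha>1$, $\beta>0$ if $\varepsilon\le1/2$.

The wedge is the set where $1\le p\le\beta$. There $q=p$, and $p^2\ge(\alpha-1)\beta$ gives $\Lambda/\lambda\ge1/\varepsilon$. ∎

This completes the proof of the Jüngel–Schuchnigg theorem.

## 3. Complements

Nothing in this section is used above.

### 3.1 Positivity

**It cannot be dropped.** Take $N=2$ and $u_k=(0,y_k)$ with $y_0>0$. Then (2) reduces to

$$
y_k^\alpha+8\alpha\tau\,y_k^{\alpha+\beta-1}=y_{k-1}^\alpha .
$$

This defines a positive sequence that decreases strictly to $0$. So for every $\alpha>1$, $\beta\ge1$ there is a nonnegative solution whose mass decreases to $0$.

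If $m=0$ and $\beta>1$, then $\lambda=0$, and the entropy estimate (3) just says $H_k\le H_0$. This part remains true, because (6) holds for every nonnegative solution.

**It excludes no initial datum.** For any $u_0\ge0$ that is not identically zero, (2) has a solution with $u_k>0$ for all $k\ge1$. Indeed, given $v=u_{k-1}^\alpha\not\equiv0$, consider

$$
J(w)=\frac{\alpha\tau}{2}\,\mathcal E(w,w)+\Big\langle\int_1^{w}\big(s^{1/\beta}-v\,s^{(1-\alpha)/\beta}\big)\,ds\Big\rangle .
$$

This is a lower semicontinuous, coercive function from $[0,\infty)^N$ to $(-\infty,\infty]$, so it has a minimizer. For $w(i)>0$,

$$
\frac{\partial J}{\partial w(i)}=h\,\big(w^{1/\beta}-v\,w^{(1-\alpha)/\beta}-\alpha\tau\Delta w\big)(i).
$$

This derivative is negative for small $w(i)$ if $v(i)>0$, or if $w$ is positive at a neighbour of $i$. Hence a minimizer is positive on the support of $v$, and then everywhere. Its gradient therefore vanishes, which is (2) for $u_k=w^{1/\beta}$.

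### 3.2 Optimality of the constant

**Proposition 4.** *Fix $\alpha>1$, $\beta\ge1$, $N\ge2$ and $K\ge0$. Suppose that $H_k\le(1+\tau Km^{\beta-1})^{-k}H_0$ for all $\tau>0$, all positive solutions and all $k$. Then $K\le2\beta\mu$.*

*Proof.* Take $u_0=1+\delta\varphi$, where $\varphi(i)=\cos(2\pi ih)$ and $\delta>0$ is small. The minimum principle of Step 1 and the analogous maximum principle give $|u_k-1|\le\delta$. So (2) reads

$$
u_k-u_{k-1}=\tau\beta\Delta u_k+O(\delta^2).
$$

For fixed $k$ and $\tau$, it follows that $u_k=1+\delta(1+\tau\beta\mu)^{-k}\varphi+O(\delta^2)$.

Since $U\ge\langle u_0\rangle=1$, we have $H_0\le\frac\alpha2\delta^2\langle\varphi^2\rangle+O(\delta^3)$. By (6),

$$
H_k\ge H_k-H_{k+1}=\alpha\tau\beta\mu\,(1+\tau\beta\mu)^{-2k-2}\,\delta^2\langle\varphi^2\rangle+O(\delta^3).
$$

Therefore

$$
\liminf_{\delta\to0}\frac{H_k}{H_0}\ge2\tau\beta\mu\,(1+\tau\beta\mu)^{-2k-2}. \tag{8}
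$$

As $m\to1$ when $\delta\to0$, the left side is at most $(1+\tau K)^{-k}$. Taking $k$-th roots and letting $k\to\infty$ gives $1+\tau K\le(1+\tau\beta\mu)^2$. Letting $\tau\to0$ gives $K\le2\beta\mu$. ∎

Estimate (8) also confirms the misprint in $\eta$. Read literally, the printed statement would give $H_1\le(1+\tau)^{-\lambda}H_0$. On the line $\alpha-\beta=1$ this contradicts (8) for large $\tau$ as soon as $2\varepsilon\beta\mu>3$, and we always have $\mu\ge16$.

### 3.3 Other grids and the standard scheme

The proof in §2 does not use that the grid is one-dimensional. It applies unchanged to the generator $\Delta$ of any finite irreducible reversible Markov chain, with $\langle\cdot\rangle$ the stationary mean and $\mu$ the spectral gap.

It also applies to the standard implicit Euler scheme $u_k-u_{k-1}=\tau\Delta(u_k^\beta)$, which the method of [JS] does not cover [JS, §4]. For that scheme the minimum principle is the same, the mass is constant, and convexity gives (6) with "$\ge$" in place of the equality. This is all that the proof needs, so (4) holds with $U=\langle u_0\rangle$.
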